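\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ls}{|\partial\phi|}
\newcommand{\rls}{|\partial^-\phi|}
\newcommand{\rsls}{|\partial^+\phi|}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\oO}{\overline{\Omega}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmin}{Argmin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The chain rule for the Stefan--Gibbs--Thomson energy]
{The chain rule for the Stefan--Gibbs--Thomson energy\\
and the global attractor for weak solutions}
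\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-phase Stefan problem with the Gibbs--Thomson law is formally the
$H^{-1}$ gradient flow of a nonconvex energy. The weak solutions constructed by
Luckhaus in 1990 satisfy an energy inequality, and the energy has been regarded
as an example for which the chain rule fails.

We prove that the chain rule holds. It holds along every curve of finite action
in dimensions two and three, and along every weak solution in all dimensions.
Hence weak solutions satisfy the energy \emph{identity}, also across topological
changes and jumps of the phase. In dimensions two and three the slope is a strong
upper gradient, and the generalized solutions of Rossi, Segatti and Stefanelli
are curves of maximal slope and solve the equation.

As applications, in every dimension, the time-discrete temperatures converge
strongly in $L^2(H^1)$, and the set of all weak solutions is a generalized
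semiflow on $L^2$ with a Lyapunov stable global attractor.
\end{abstract}

\maketitle

\section{Introduction}\label{s:1}

The variational theory of gradient flows \cite{AGS} has two ingredients. Time
discretization produces curves which dissipate at least as much energy as a
solution should. The chain rule
\begin{equation}\label{e:cr0}
\frac{\mathrm d}{\mathrm dt}\phi(u(t))=\langle \mathrm D\phi(u(t)),u'(t)\rangle
\end{equation}
then shows that no curve can dissipate more. Without \eqref{e:cr0} one is left
with an inequality, and energy may disappear for no reason visible in the
equation.

This paper is about the Stefan problem with surface tension,
\begin{equation}\label{e:sgt}
\partial_t(\theta+\chi)-\Delta\theta=0\quad\text{in }\Omega\subset\R^d,
\qquad
\theta=\text{mean curvature of }\partial\{\chi=1\},
\end{equation}
for a temperature $\theta$ vanishing on $\partial\Omega$ and a phase
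$\chi\in\{-1,1\}$. In terms of the enthalpy $u=\theta+\chi$, it is formally the
gradient flow in $H^{-1}(\Omega)$ of
\begin{equation}\label{e:phi}
\phi(u):=\min_{\chi\in BV(\Omega;\{-1,1\})}
\Big\{\frac12\int_\Omega|u-\chi|^2\dd x+|D\chi|(\Omega)\Big\}.
\end{equation}

\medskip
\paragraph{\bf The chain rule problem.}
Classical solutions of \eqref{e:sgt} exist for short times, see \cite{EPS}.
Global weak solutions were constructed by \textsc{Luckhaus} \cite{Luc}; see also
\cite{Vis}, and \cite{AW,Rog} for other constructions. In Luckhaus's solutions the
phase attains the minimum in \eqref{e:phi}, and it may jump in time.

\textsc{Rossi \& Savar\'e} \cite{RS} recovered these solutions as Minimizing
Movements of $\phi$, by an argument which avoids the chain rule and gives an
energy inequality. \textsc{Rossi, Segatti \& Stefanelli} \cite{RSS} developed a
theory of attractors for two notions of metric gradient flow: \emph{energy
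solutions}, which rest on the chain rule, and \emph{generalized solutions}, which
do not. Problem \eqref{e:sgt} is their main example of the second kind. They
state in \cite[Sec.~1 and Sec.~8.1]{RSS}, without giving a counterexample, that
$\phi$ violates the chain rule and that its slope is not an upper gradient.
Accordingly, their attractor is made of generalized solutions, which were not
known to solve \eqref{e:sgt} unless they come from time discretization. The same
difficulty appears for the Mullins--Sekerka flow, whose gradient flow structure
is available for smooth interfaces \cite{Le}, or as an inequality \cite{HS}.

The obstacle is easy to see. Using the phase at time $t$ as a competitor at time
$t+\tau$ gives \eqref{e:cr0} up to the error
$\frac12\|u(t+\tau)-u(t)\|_{L^2}^2$. This error is of the order of the volume
swept by the interface. It is therefore not $o(\tau)$, even for smooth solutions.

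\medskip
\paragraph{\bf Main results.}
We show that \eqref{e:cr0} is nevertheless true. Let $\Omega$ be smooth and
bounded.
\begin{itemize}
\item If $d\le3$, the chain rule holds along every curve with square integrable
velocity and slope. If $d\ge4$, it holds along those curves which in addition lie
in $L^q$ for some $q>d$ (Thm.~\ref{t:chain}).
\item In every dimension, every weak solution of \eqref{e:sgt} in Luckhaus's
class is continuous in $L^2(\Omega)$ and satisfies the energy identity between any
two times (Thm.~\ref{t:energy}). No energy inequality is assumed.
\item If $d\le3$, the slope is a strong upper gradient. Every generalized solution
is an energy solution and solves \eqref{e:sgt} (Thm.~\ref{t:sug}).
\end{itemize}
In particular, the statement of \cite{RSS} recalled above is incorrect in
dimensions two and three. To our knowledge, the energy identity was not known for
global weak solutions of \eqref{e:sgt} in any dimension $d\ge2$.

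\medskip
\paragraph{\bf Application to approximation and to long-time behavior.}
The energy identity turns weak compactness into strong compactness. We deduce
that the time-discrete temperatures converge strongly in $L^2(0,T;H^1_0)$
(Thm.~\ref{t:scheme}). We also deduce that the weak solutions themselves form a
generalized semiflow in the sense of \textsc{Ball} \cite{Ball}, with a Lyapunov
stable global attractor in $L^2(\Omega)$ (Thm.~\ref{t:attr}). Both results hold
in all dimensions.

\medskip
\paragraph{\bf The method.}
Everything follows from a static inequality between two states
(Prop.~\ref{p:two}), which we apply to $u(t)$ and $u(t+\tau)$ with the length
$\ell\approx\sqrt{|\tau|}$. We use a competitor which follows the new interface
where this lies within distance $\ell$ of the old one, and keeps the old interface
elsewhere. Two facts control the resulting error. First, each unit of area on
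which the interfaces separate costs $\ell$ in dissipation, and this pays for the
error made there. Second, on the rest of the interface the displacement solves an
elliptic equation, obtained by subtracting the two Gibbs--Thomson laws. This
bounds its Dirichlet integral, after localization at the scale $\sqrt\ell$.

The tools are classical. We use the regularity theory of almost minimal
boundaries \cite{Bom,Tam,Sim}, reflection at $\partial\Omega$ as in \cite{Gru}, a
covering argument based on Federer's dimension bound \cite{Fed} (see \cite{CN} for
sharper estimates for exact minimizers), and a growth lemma in the style of
De~Giorgi.

The minimality of the phase is essential, so our results say nothing about the
Mullins--Sekerka flow \cite{LS}. We do not know whether the $L^q$ assumption can
be dropped for arbitrary curves when $d\ge4$.

\medskip
\paragraph{\bf Plan of the paper.}
Section~\ref{s:2} introduces the solution notions. The results are stated in
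Section~\ref{s:3}. The chain rule and its first consequences are proved in
Section~\ref{s:4}, and the applications in Section~\ref{s:5}.
Appendix~\ref{a:flat} estimates the set where a minimizing interface is not flat,
and Appendix~\ref{a:ball} recalls what we need from \cite{Ball}.

\section{Solution notions}\label{s:2}

\subsection{Problem setup}
Throughout, $d\ge2$ and $\Omega\subset\R^d$ is a bounded domain with smooth
boundary and outer normal $n$. We write $\|\cdot\|_q$ for the norm of
$L^q(\Omega)$, $A=-\Delta:H^1_0\to H^{-1}$, and
$\|v\|_{-1}=\|\nabla A^{-1}v\|_2$.

\medskip
\paragraph{\bf The energy.}
The functional $\phi$ is given by \eqref{e:phi} on $L^2$, and is $+\infty$ on
$H^{-1}\setminus L^2$. Let $\M(u)$ be the set of minimizers in \eqref{e:phi}. For
$\chi\in\M(u)$, the set $E=\{\chi=1\}$ satisfies
\begin{equation}\label{e:min}
P(E;\Omega)-\int_Eu\dd x\le P(E';\Omega)-\int_{E'}u\dd x
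\qquad\text{for all }E'\subset\Omega .
\end{equation}
In particular $P(E;\Omega)\le\|u\|_1$. The functional
$\frac12\|u\|_2^2+\frac12|\Omega|-\phi(u)=\max_\chi\{\int u\chi-|D\chi|(\Omega)\}$
is weakly sequentially continuous on $L^2$, by compactness in $BV$. Hence, if
$u_k\weakto u$ in $L^2$,
\begin{equation}\label{e:KK}
\liminf_k\phi(u_k)\ge\phi(u),\qquad\text{and}\qquad
\phi(u_k)\to\phi(u)\iff u_k\to u\ \text{ in }L^2 .
\end{equation}

\begin{definition}[Admissible state]\label{d:adm}
A function $u\in L^2$ is \emph{admissible} if there is $\chi\in\M(u)$ such that
$\theta:=u-\chi\in H^1_0$ and the Gibbs--Thomson law
\begin{equation}\label{e:GT}
\int_\Omega\big(\dive X-\nu\cdot DX\,\nu\big)\dd|D\chi|
=\int_\Omega\chi\dive(\theta X)\dd x
\end{equation}
holds for all $X\in C^1(\oO;\R^d)$ with $X\cdot n=0$ on $\partial\Omega$. Here
$\nu$ is the outer normal to $\{\chi=1\}$.
\end{definition}

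The pair $(\theta,\chi)$ is determined by $u$, because an $H^1_0$ function with
values in $\{0,\pm2\}$ vanishes. The next two lemmas go back to \cite{Luc,RS}. We
include their short proofs.

\begin{lemma}\label{l:closed}
\emph{(i)} If $u_k$ are admissible and $\theta_k$ is bounded in $H^1_0$, then a
subsequence converges in $L^2$ to an admissible $u$, with
$\theta_k\weakto\theta$ in $H^1_0$.

\emph{(ii)} Let $u_k(t)$ be admissible and $u_k(t)\to u(t)$ in $H^{-1}$ for a.a.\
$t\in(0,T)$, with $\theta_k$ bounded in $L^2(0,T;H^1_0)$. Then $u(t)$ is
admissible for a.a.\ $t$, and $\theta_k\weakto\theta$ in $L^2(0,T;H^1_0)$.
\end{lemma}

\begin{proof}
(i) The $\chi_k$ are bounded in $BV$. Along a subsequence, $\chi_k\to\chi$ and
$\theta_k\to\theta$ in $L^2$. Since $\phi$ is continuous on $L^2$, we get
$\chi\in\M(u)$ and $|D\chi_k|(\Omega)\to|D\chi|(\Omega)$. Then \eqref{e:GT} passes
to the limit by Reshetnyak's continuity theorem \cite[Thm.~2.39]{AFP}.

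(ii) Admissibility follows from (i) and Fatou's lemma. By (i) and the uniqueness
of $\theta$, we have $\theta_k(t)\to\theta(t)$ in $L^2$ along every subsequence on
which $\|\nabla\theta_k(t)\|_2$ is bounded. So $\theta_k\to\theta$ in measure on
$(0,T)$, which identifies the weak limit.
\end{proof}

By (i), the map $u\mapsto\theta$ is Borel.

\medskip
\paragraph{\bf Slopes.}
As in \cite{RSS}, for $u\in L^2$ and $\varphi\ge\phi(u)$ we set
\begin{gather*}
\ls(u):=\limsup_{\|v-u\|_{-1}\to0}\frac{(\phi(u)-\phi(v))^+}{\|u-v\|_{-1}},\\
\rls(u,\varphi):=\inf\Big\{\liminf_k\ls(u_k):\ u_k\to u\text{ in }H^{-1},\
\phi(u_k)\to\varphi\Big\},
\end{gather*}
and $\rsls(u):=\rls(u,\phi(u))\le\ls(u)$. Outside $L^2$ we put $\rsls=+\infty$.
By \eqref{e:KK}, $\rsls$ is lower semicontinuous on $L^2$, and so it is Borel on
$H^{-1}$.

\begin{lemma}\label{l:slope}
If $\rls(u,\varphi)<\infty$, then $\varphi=\phi(u)$, the state $u$ is admissible,
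and $\|\nabla\theta\|_2\le\rsls(u)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:closed}(i), it is enough to show that $S:=\ls(u)<\infty$ implies
admissibility and $\|\nabla\theta\|_2\le S$. Take $\chi\in\M(u)$ and
$\theta=u-\chi$. Let $\chi_s$ be the image of $\chi$ under the flow of a field $X$
as in \eqref{e:GT}, and let $\delta P(X)$ be the left-hand side of \eqref{e:GT}.
Then $(\chi_s-\chi)/s$ converges in $H^{-1}$ to the functional
$\xi:\psi\mapsto\int\chi\dive(\psi X)$. For $z\in L^2$,
\[
\phi(u+\chi_s-\chi-sz)\le\tfrac12\|\theta-sz\|_2^2+|D\chi_s|(\Omega)
=\phi(u)-s\Big(\int\theta z-\delta P(X)\Big)+o(s).
\]
Thus $\int\theta z-\delta P(X)\le S\|\xi-z\|_{-1}$. The choice $X=0$ gives
$\theta\in H^1_0$ and $\|\nabla\theta\|_2\le S$. Letting $z\to\xi$ in $H^{-1}$,
for both $X$ and $-X$, gives \eqref{e:GT}.
\end{proof}

\subsection{Weak solutions}

\begin{definition}[Weak solution]\label{d:weak}
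A curve $u\in H^1_\loc([0,\infty);H^{-1})$ is a \emph{weak solution} of
\eqref{e:sgt} if, for a.a.\ $t>0$, the state $u(t)$ is admissible and
$u'(t)+A\theta(t)=0$.
\end{definition}

For $u_0\in L^2$ and a time step $h>0$, Luckhaus's scheme is
\begin{equation}\label{e:scheme}
U^0=u_0,\qquad
U^k\in\argmin_{v}\Big\{\frac{\|v-U^{k-1}\|_{-1}^2}{2h}+\phi(v)\Big\}.
\end{equation}
The states $U^k$, $k\ge1$, are admissible, and their temperatures satisfy
$U^k-U^{k-1}+hA\theta^k=0$. Let $\overline U_h$ and $\overline\theta_h$ take the
values $U^k$ and $\theta^k$ on $((k-1)h,kh]$. As $h\to0$, a subsequence of
$\overline U_h$ converges in $H^{-1}$ at every time, and each such limit is a weak
solution with $u(0)=u_0$; see \cite{Luc} and \cite[Thm.~2.5]{RS}.

\subsection{Energy and generalized solutions}
We recall the notions of \cite{RSS}. The slope $\rsls$ is a \emph{strong upper
gradient} if
\begin{equation}\label{e:sug}
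|\phi(u(t))-\phi(u(s))|\le\int_s^t\rsls(u)\,\|u'\|_{-1}\dd\tau
\end{equation}
for every absolutely continuous curve $u:[s,t]\to H^{-1}$. In this case, an
\emph{energy solution} is a curve $u\in H^1_\loc([0,\infty);H^{-1})$ such that
$\phi\circ u$ is locally absolutely continuous and
$-(\phi\circ u)'=\|u'\|_{-1}^2=\rsls^2(u)$ a.e.

A \emph{generalized solution} is a pair $(u,\varphi)$ with
$u\in H^1_\loc([0,\infty);H^{-1})$, with $\phi\circ u\le\varphi<\infty$, and with
\begin{equation}\label{e:gen}
\frac12\int_s^t\Big(\|u'\|_{-1}^2+\rls^2(u,\varphi)\Big)\dd\tau+\varphi(t)
\le\varphi(s)\qquad\text{for all }0\le s\le t.
\end{equation}

\section{Main results}\label{s:3}

\subsection{The chain rule and the energy identity}

\begin{theorem}[Chain rule]\label{t:chain}
Let $u\in H^1(0,T;H^{-1})$ be admissible for a.a.\ $t$, with
$\theta\in L^2(0,T;H^1_0)$. Assume that
\[
d\le3,\qquad\text{or that}\qquad u\in L^q_\loc((0,T);L^q(\Omega))\ \text{ for some }q>d.
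\]
Then $u\in C([0,T];L^2)$, the function $\phi\circ u$ is absolutely continuous on
$[0,T]$, and
\[
(\phi\circ u)'(t)=\langle u'(t),\theta(t)\rangle_{H^{-1},H^1_0}
\qquad\text{for a.a. }t\in(0,T).
\]
\end{theorem}

\begin{theorem}[Energy identity]\label{t:energy}
Let $d\ge2$. Every weak solution belongs to $C([0,\infty);L^2)$ and satisfies
\begin{equation}\label{e:id}
\phi(u(t))+\int_s^t\!\int_\Omega|\nabla\theta|^2\dd x\dd\tau=\phi(u(s))
\qquad\text{for all }0\le s\le t.
\end{equation}
\end{theorem}

\begin{theorem}[Generalized solutions are energy solutions]\label{t:sug}
Let $d\in\{2,3\}$. Then $\rsls$ is a strong upper gradient. If $(u,\varphi)$ is a
generalized solution, then $\varphi(t)=\phi(u(t))$ for all $t>0$, and $u$ is both
an energy solution and a weak solution.
\end{theorem}

These theorems rest on the following estimate.

\begin{proposition}[Two-point inequality]\label{p:two}
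Let $q>\max\{d,3\}$. There are $C,\gamma,\ell_0>0$, depending only on $\Omega$ and
$q$, such that for all admissible $u_0,u_1\in L^q$ and all $0<\ell\le\ell_0$,
\begin{equation}\label{e:two}
\begin{aligned}
\phi(u_1)-\phi(u_0)-\int_\Omega\theta_0(u_1-u_0)\dd x
\le{}& C\ell^{-2}\|u_1-u_0\|_{-1}^2+C\ell^2\|\nabla(\theta_1-\theta_0)\|_2^2\\
&+C\ell^2\int_{\{|\nabla\theta_0|>\ell^{-\gamma}\}}|\nabla\theta_0|^2\dd x\\
&+C\ell^{2+\gamma}\big(1+\|u_0\|_q^q+\|u_1\|_q^q\big).
\end{aligned}
\end{equation}
\end{proposition}

\subsection{Approximation and long-time behavior}

\begin{theorem}[Strong convergence of the scheme]\label{t:scheme}
Let $d\ge2$ and $u_0\in L^2$. Suppose that, along a sequence $h\to0$,
$\overline U_h(t)\to u(t)$ in $H^{-1}$ for all $t>0$. Then, for all $t>0$,
\[
\overline U_h(t)\to u(t)\ \text{ in }L^2,\qquad
\phi(\overline U_h(t))\to\phi(u(t)),\qquad
\overline\theta_h\to\theta\ \text{ in }L^2(0,t;H^1_0).
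\]
\end{theorem}

\begin{theorem}[Global attractor for weak solutions]\label{t:attr}
Let $d\ge2$. The set of all weak solutions is a generalized semiflow on
$L^2(\Omega)$, with its norm topology. It has a global attractor, which is
Lyapunov stable. The $\omega$-limit set of each solution consists of rest points,
that is, of admissible states with $\theta=0$.
\end{theorem}

\section{Proofs}\label{s:4}

\subsection{Proof of Proposition~\ref{p:two}}
Fix $p$ and $\beta$ with $3<p<\min\{q,4\}$ and $\frac1{p-1}<\beta<\frac12$. We use
the three lengths
\[
\ell\ \ll\ r:=\ell^{1/2}\ \ll\ R:=\ell^\beta .
\]
Let $E_i=\{\chi_i=1\}$, extended across $\partial\Omega$ by reflection as in
Appendix~\ref{a:flat}, where \emph{$\kappa$-flat} sets are also defined. Put
$\Gamma_i=\partial E_i\cap\oO$, and let $\mu_i=\frac12|D\chi_i|$ be its area
measure. Set
\[
v=u_1-u_0,\qquad w=A^{-1}v,\qquad \vartheta=\theta_1-\theta_0,\qquad
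K=1+\|u_0\|_q^q+\|u_1\|_q^q .
\]
With $N=\{x\in\Omega:\dist(x,\Gamma_0)<R\}$, define a measure on $\Omega$ and a
number by
\[
\q:=\big(\ell^{-2}|\nabla w|^2+\ell^2|\nabla\vartheta|^2
+\ell^2\mathbf 1_N|\nabla\theta_0|^2\big)\dd x,
\qquad Q:=\q(\Omega)+\ell R^{p-1}K .
\]
We will bound the left-hand side of \eqref{e:two} by $CQ$.

Two small constants $\kappa$ and $\eps$ will be chosen, in this order, and then
$\ell_0$. The constants $c,C$ depend only on $\Omega$ and $q$, and until $\kappa$
and $\eps$ are fixed they do not depend on them. We call $x\in\oO$ \emph{quiet} if
$E_0$ and $E_1$ are $\kappa$-flat in $B(x,20R)$ and
\begin{equation}\label{e:quiet}
\q(B(x,\rho))\le\eps\,\ell\rho^{d-1}\qquad\text{for all }\rho\in[r,20R].
\end{equation}
Near a quiet point, $\Gamma_i$ is a nearly flat $C^1$ hypersurface. By
\eqref{e:perp}, it is nearly perpendicular to $\partial\Omega$ wherever it comes
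close to it. So it is uniformly bi-Lipschitz to a piece of a hyperplane or of a
half-hyperplane. The Sobolev, Poincar\'e and trace inequalities therefore hold on
it with uniform constants, provided the ball on the right-hand side is enlarged by
a fixed factor.

\medskip
\paragraph{\bf Step 1: near a quiet point the interfaces are close.}
Write $\q_y:=\q(B(y,C_0\ell))$, where $C_0$ is a large fixed constant. Let $\psi$
have compact support in $\Omega\cap B(y,C\ell)$, with
$|\psi|+\ell|\nabla\psi|\le C$ and $\int\psi=0$. We have
$\chi_1-\chi_0=v-\vartheta$ and $\int v\psi=\int\nabla w\cdot\nabla\psi$. Applying
the Poincar\'e inequality to $\vartheta$, we get
\begin{equation}\label{e:test}
\Big(\int_\Omega(\chi_1-\chi_0)\psi\dd x\Big)^2\le C\ell^d\,\q_y .
\end{equation}

Let $x\in\Gamma_i$ be quiet. We claim that
\begin{equation}\label{e:close}
\begin{gathered}
\Gamma_{1-i}\text{ meets }B(x,r),\text{ and in }B(x,20R)\text{ the outer normals}\\
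\text{of }E_0\text{ and }E_1\text{ are all within }C\kappa\text{ of one vector.}
\end{gathered}
\end{equation}
Call $y\in\Gamma_i$ \emph{exceptional} if $\chi_1-\chi_0$ takes two different
constant values on two balls of radius $\ell/4$ contained in
$\Omega\cap B(y,4\ell)$. For such $y$, \eqref{e:test} with a difference of two
bump functions gives $\q_y\ge c\ell^d$. By \eqref{e:quiet}, for $\rho\in[r,20R]$
the exceptional points in $B(x,\rho/2)$ have area at most $C\eps\rho^{d-1}$.

On the other hand, $\Gamma_i\cap B(x,\rho/2)$ contains a nearly flat disc of
radius $c\rho$ at distance at least $c\rho$ from $\partial\Omega$. A point $y$ of
this disc is exceptional unless $\Gamma_{1-i}$ meets $B(y,\ell)$. So, for small
$\eps$, the surface $\Gamma_{1-i}$ passes within distance $\ell$ of all but a
small fraction of the disc. For $\rho=r$ this is the first claim. For $\rho=20R$
it shows that the hyperplanes over which the two interfaces are graphs make an
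angle of at most $C\kappa$. Their orientations agree, since otherwise every point
of the disc would be exceptional. This proves \eqref{e:close}.

\medskip
\paragraph{\bf Step 2: graph coordinates.}
Let $\Gamma^*$ be the set of points of $\Gamma_0$ at distance less than $10R$ from
a quiet point of $\Gamma_0$. Let $\eta$ be a radial mollifier which is positive
exactly on the unit ball, and let $\eta_R$ be its rescaling. Extend $n$ constantly
along normals, and fix a smooth cutoff $\omega_0$ with $\omega_0(0)=1$ and
$\omega_0=0$ on $[1,\infty)$. Define
\[
Y_0=-R\,\nabla(\eta_R*\mathbf 1_{E_0}),\qquad
Y=Y_0-\omega_0\big(\dist(\cdot,\partial\Omega)/R\big)(Y_0\cdot n)\,n .
\]
The field $Y$ is tangent to $\partial\Omega$, and $|D^kY|\le C_kR^{-k}$ on $\oO$.
Let $x\in\Gamma^*$, and let $\nu_0$ be the outer normal of $E_0$. By flatness and
\eqref{e:perp}, on $\oO\cap B(x,R/2)$ the field $Y$ is within $C\kappa$ of
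$\lambda\nu_0(x)$, for a function $\lambda$ with values in $[c,C]$.

Let $\Psi_s$ be the flow of $Y$. Reparametrize its orbits by setting
\[
\Phi(x,\sigma):=\Psi_s(x),\qquad\text{where}\quad
\sigma=\int_0^s\det D\Psi_{s'}(x)\dd s' .
\]
For a small fixed $c_0$, the map $\Phi$ is smooth on $\oO\times[-c_0R,c_0R]$, and
$|D^k\Phi|\le C_kR^{1-k}$ for $k\ge1$. Its restriction to
$\Gamma^*\times(-c_0R,c_0R)$ is a $C^1$ diffeomorphism onto a relatively open
subset of $\oO$, which we call the \emph{tube}, and it is uniformly bi-Lipschitz.
The Jacobian of this restriction is $b(x):=Y(x)\cdot\nu_0(x)\in[c,C]$, which does
not depend on $\sigma$.

By \eqref{e:close}, in the tube we have
\[
E_0=\{\sigma<0\},\qquad E_1=\{\sigma<f(x)\},
\]
where $f\in C^1(\Gamma^*)$, $|f|\le C\kappa R$ and $|\nabla f|\le C\kappa$.
Moreover $|f|\le Cr$ at the quiet points of $\Gamma_0$. Write
$\Delta(y,\rho):=\Gamma_0\cap B(y,\rho)$. We now fix $\kappa$ so small that all of
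the above holds, that $|f|\le c_0R/2$, and that $f$ oscillates by at most $\ell$
on each set $\Delta(y,\ell)\subset\Gamma^*$.

The area of a Lipschitz graph $\{\sigma=k(x)\}$ is
$\int a(x,k,\nabla k)\dd\mu_0$, where
$a(x,\sigma,\xi)=|\operatorname{cof}D\Phi(x,\sigma)\,(-\xi,1)|$ and $D\Phi$ acts
on $T_x\Gamma_0\times\R$. This matrix is uniformly invertible. Hence, for bounded
$\xi$,
\begin{equation}\label{e:a}
a_{\xi\xi}\ge c\,\mathrm{Id},\qquad
|\partial_\sigma^j\partial_\xi^ka|\le CR^{-j}\quad\text{for }j+k\le2 .
\end{equation}
We test \eqref{e:GT} with the field $\psi(x)\,\partial_\sigma\Phi$, cut off near
$\sigma=\pm c_0R$. This field is tangent to $\partial\Omega$. For
$(i,k)=(0,0)$ and $(i,k)=(1,f)$ we obtain
\begin{equation}\label{e:EL}
\int\Big(a_\xi(x,k,\nabla k)\cdot\nabla\psi+a_\sigma(x,k,\nabla k)\,\psi\Big)\dd\mu_0
=\int b\;\theta_i(\Phi(x,k))\,\psi\dd\mu_0 .
\end{equation}
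By density, \eqref{e:EL} holds for all Lipschitz $\psi$ with compact support in
$\Gamma^*$. They need not vanish on $\partial\Omega$.

\medskip
\paragraph{\bf Step 3: estimates on cells of size $\ell$.}
Let $y\in\Gamma_0$ be within distance $2R$ of a quiet point of $\Gamma_0$, and let
$\Delta=\Delta(y,\ell)$. We say that the cell $\Delta$ is \emph{wide} if
$\sup_\Delta|f|>4\ell$, and \emph{narrow} otherwise. We claim that
\begin{align}
&\ell\int_\Delta\vartheta^2\dd\mu_0\le C\q_y,\label{e:c1}\\
&\q_y\ge c\ell^d&&\text{if $\Delta$ is wide},\label{e:c2}\\
&\int_\Delta f^2\dd\mu_0\le C\ell\,\q_y
+C\ell^2\int_{\Delta(y,C\ell)}|\nabla f|^2\dd\mu_0
&&\text{if $\Delta$ is narrow}.\label{e:c3}
\end{align}
Choose $\omega$ with compact support in $\Delta\cap\Omega$, such that
$0\le\omega\le1$, $|\nabla\omega|\le C/\ell$ and
$\int\omega\dd\mu_0\ge c\ell^{d-1}$. We use test functions
$\psi(\Phi(x,\sigma))=\omega(x)\pi(\sigma/\ell)$, with $\pi\in C^1_c(\R)$. Since
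the Jacobian does not depend on $\sigma$, $\int\pi=0$ implies $\int\psi=0$.

For \eqref{e:c1}, note that $\chi_1=\chi_0$ on at least one of the layers
$5\ell<\pm\sigma<6\ell$ over $\Delta$. Take $\pi\ge0$ supported in that layer.
Then $\int\vartheta\psi=\int\nabla w\cdot\nabla\psi$, which bounds an average of
$\vartheta$. The trace and Poincar\'e inequalities give \eqref{e:c1}.

On a wide cell, $f$ has constant sign and $|f|>3\ell$. Take $\pi$ odd, supported
in $[-1,1]$, and positive on $(0,1)$. Then \eqref{e:test} gives \eqref{e:c2}.

On a narrow cell, take $\pi=1$ on $[-4,4]$ with $\int\pi=0$. Then \eqref{e:test}
reads $(\int b\,\omega f\dd\mu_0)^2\le C\ell^d\q_y$, and the Poincar\'e inequality
gives \eqref{e:c3}.

\medskip
\paragraph{\bf Step 4: the energy of the displacement.}
Let $\alpha=1/d$ and $m=2(1+2\alpha)/(1+\alpha)$. Then $2<m<3$, and $H^1\subset
L^m$ in dimension $d-1$. Define
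\[
F=f/\ell,\qquad V=F\max\{1,|F|\}^{\alpha-1},\qquad
W=F\max\{1,|F|\}^{(\alpha-1)/2}.
\]
The gradient $\nabla V$ is a positive multiple of $\nabla F$, and
\begin{equation}\label{e:VW}
\begin{gathered}
FV=W^2,\qquad \nabla F\cdot\nabla V\ge c|\nabla W|^2,\qquad
|V||\nabla F|+|F||\nabla V|\le C|W||\nabla W|,\\
|V|\le|W|,\qquad |F|^{1/2}|V|\le|W|+|W|^{m/2}.
\end{gathered}
\end{equation}
Fix a quiet point $x\in\Gamma_0$, and set
\[
I(\rho)=\rho^{1-d}\!\int_{\Delta(x,\rho)}\!W^2\dd\mu_0,\quad
J(\rho)=\rho^{3-d}\!\int_{\Delta(x,\rho)}\!|\nabla W|^2\dd\mu_0,\quad
e(\rho)=\frac{\q(B(x,\rho))}{\ell\rho^{d-1}} .
\]
In what follows $r\le\rho\le R/L$, where $L$ is a fixed constant which dominates
all the enlargement factors that occur. By \eqref{e:quiet}, each value of $e$
below is at most $\eps$.

The difference of the two curvatures is $H:=\theta_1(\Phi(\cdot,f))-\theta_0$.
Integrating along the fibres of the tube gives
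\[
|H|\le|\vartheta|+|f|^{1/2}G,\qquad
G^2:=C\Big|\int_0^{f}|\nabla\theta_1(\Phi(\cdot,\sigma))|^2\dd\sigma\Big| .
\]
On $\Delta(x,2\rho)$ we have $|f|\le C\rho$, so these fibres lie in
$N\cap B(x,C\rho)$. By \eqref{e:c1} and the definition of $\q$,
\begin{equation}\label{e:source}
\rho^{1-d}\int_{\Delta(x,2\rho)}\big(\vartheta^2+\ell G^2\big)\dd\mu_0\le Ce(C\rho).
\end{equation}

Let $\zeta$ be a cutoff between $B(x,\rho)$ and $B(x,2\rho)$. Subtract the two
equations \eqref{e:EL} and take $\psi=\zeta^2V$. By \eqref{e:a}, \eqref{e:VW} and
$\rho\le R$,
\[
\int\zeta^2|\nabla W|^2\le\frac C{\rho^2}\int_{\Delta(x,2\rho)}W^2
+\frac C\ell\int\zeta^2\Big(|\vartheta||W|+\ell^{1/2}G\big(|W|+|W|^{m/2}\big)\Big),
\]
all integrals being taken with respect to $\mu_0$. Put
$Z=\rho^{3-d}\int\zeta^2|\nabla W|^2\dd\mu_0$. We use the Cauchy--Schwarz
inequality, \eqref{e:source}, the bound $\zeta^2\le\zeta^{m/2}$, and the Sobolev
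inequality for $\zeta W$. This gives
\[
Z\le CI(2\rho)+C(\rho/r)^2e(C\rho)^{1/2}
\Big(I(2\rho)^{1/2}+\big(Z+I(2\rho)\big)^{m/4}\Big).
\]
The exponent conjugate to $4/m$ lies between $2$ and $4$. Since $e\le1$ and
$\rho\ge r$, Young's inequality yields
\begin{equation}\label{e:cacc}
J(\rho)\le CI(2\rho)+C(\rho/r)^8e(C\rho).
\end{equation}

Next, cover $\Delta(x,\rho)$ by cells with bounded overlap. On the narrow cells
we use \eqref{e:c3}, noting that $F$ is bounded on the enlarged cells and that
$(\ell/\rho)^2\le\ell$. By \eqref{e:c2}, the wide cells have total area at most
$C\eps\rho^{d-1}$. On their union we use the H\"older and Sobolev inequalities.
The result is
\[
I(\rho)\le C\big(\eps^{1-2/m}+\ell\big)\big(J(2\rho)+I(2\rho)\big)+Ce(2\rho).
\]
Together with \eqref{e:cacc}, this gives
\begin{equation}\label{e:growth}
I(\rho)\le\delta\,I(L\rho)+C(\rho/r)^8e(L\rho),\qquad
\delta:=C\big(\eps^{1-2/m}+\ell\big).
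\end{equation}

Let $\rho_k=6L^kr$, and let $k_*$ be the largest index with $\rho_{k_*}\le R$.
Then $k_*\ge c|\log\ell|$ because $\beta<\frac12$, and
$I(\rho_{k_*})\le\ell^{-2}$. We fix $\eps$ and $\ell_0$ so small that
$\delta L^9\le\frac12$ and $\delta^{k_*}\le\ell^4$. Iterating \eqref{e:growth},
and then using \eqref{e:cacc} once more, we get
\begin{equation}\label{e:local}
I(3r)+J(3r)\le C\ell^2+C\sum_{k=1}^{k_*}(2L)^{-k}e(\rho_k).
\end{equation}

Let $\{x_j\}$ be a maximal $r$-separated set of quiet points of $\Gamma_0$. It has
at most $Cr^{1-d}\mu_0(\Omega)\le Cr^{1-d}K$ elements. Every point lies in at most
$CL^{kd}$ of the balls $B(x_j,\rho_k)$. So the sum over $j$ of
$\ell r^{d-1}e(\rho_k)$ is at most $CL^k\q(\Omega)$. We multiply \eqref{e:local}
by $\ell r^{d-1}$ and sum over $j$. Since $r^2=\ell$ and $\ell^3K\le Q$,
\begin{equation}\label{e:global}
\sum_j\int_{\Delta(x_j,3r)}\big(\ell W^2+\ell^2|\nabla W|^2\big)\dd\mu_0\le CQ .
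\end{equation}

\medskip
\paragraph{\bf Step 5: the points that are not quiet.}
Apply Lemma~\ref{l:flat} to the points where flatness fails, and Vitali's covering
lemma to those where \eqref{e:quiet} fails. The points that are not quiet are then
covered by finitely many balls, with radii $s_j\in[r,CR]$ such that
$\sum_js_j^{d-1}\le CQ/\ell$. Enlarge these balls by a fixed factor, so that their
union $U$ contains the $C_1r$-neighborhood of all such points. Here $C_1$ is a
large constant, to be used in Step~6.

We use $E_i\setminus U$ as a competitor in \eqref{e:min}, together with
$|u_i|\le R^{-1}+R^{q-1}|u_i|^q$. This gives
\begin{equation}\label{e:bad}
\mu_i(U)\le\mathcal H^{d-1}(\partial U)+\int_{U\cap\Omega}|u_i|\dd x
\le C\sum_js_j^{d-1}+R^{q-1}K\le CQ/\ell,\qquad i=0,1 .
\end{equation}

\medskip
\paragraph{\bf Step 6: the competitor.}
Let $0\le\zeta\le1$ be equal to $1$ on $\bigcup_jB(x_j,r)$ and vanish outside
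$\bigcup_jB(x_j,3r)$, with $|\nabla\zeta|\le C/r$. On $\Gamma_0$ define
\[
g:=\zeta\,\max\{-\ell,\min\{f,\ell\}\},
\]
extended by zero. Then $|g|\le\ell$ and $|\nabla g|\le C$. By \eqref{e:global},
\begin{equation}\label{e:g}
\int\big(|\nabla g|^2+\ell^{-1}g^2\big)\dd\mu_0\le CQ,\qquad
\mu_0\big(\{\zeta=1,\ |f|>\ell\}\big)\le CQ/\ell .
\end{equation}
Let $\chi_*$ be the phase of the set which equals $\{\sigma<g\}$ in the tube and
$E_0$ elsewhere. We claim that
\begin{equation}\label{e:unmatched}
|D(\chi_1-\chi_*)|(\Omega)\le CQ/\ell .
\end{equation}
Every point of $\Gamma_0\setminus U$ is quiet, so $\zeta=1$ there. Now let
$y\in\Gamma_1\setminus U$. By \eqref{e:close}, there is a point of $\Gamma_0$
within distance $r$ of $y$, and this point is quiet. Hence $y$ lies in the tube,
and $y=\Phi(x,f(x))$ with $|x-y|\le Cr$. If $C_1$ is large, $x$ is quiet as well,
and $\zeta(x)=1$. Finally, on $\{\zeta=1,\ |f|\le\ell\}$ we have $g=f$, so the
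measures $D\chi_1$ and $D\chi_*$ agree on the graph over this set. By
\eqref{e:bad} and \eqref{e:g}, the remaining parts of both interfaces have area at
most $CQ/\ell$. This proves \eqref{e:unmatched}.

Write $u_1-\chi_*=\theta_0+z$. Then
\begin{equation}\label{e:z}
z=v-(\chi_*-\chi_0)=\vartheta+(\chi_1-\chi_*).
\end{equation}
Using $\chi_*$ as a competitor in the definition of $\phi(u_1)$, we find
\begin{equation}\label{e:comp}
\phi(u_1)-\phi(u_0)-\int_\Omega\theta_0v\dd x\le\mathcal R+\tfrac12\|z\|_2^2,
\end{equation}
where
\begin{align*}
\mathcal R&:=|D\chi_*|(\Omega)-|D\chi_0|(\Omega)-\int_\Omega\theta_0(\chi_*-\chi_0)\dd x\\
&=2\int\Big(a(x,g,\nabla g)-a(x,0,0)
-b\int_0^g\theta_0(\Phi(x,\sigma))\dd\sigma\Big)\dd\mu_0 .
\end{align*}

To bound $\mathcal R$, expand $a$ to second order using \eqref{e:a}, and subtract
\eqref{e:EL} with $i=0$ and $\psi=g$. Put
$G_0^2=\int_{-\ell}^\ell|\nabla\theta_0(\Phi(\cdot,\sigma))|^2\dd\sigma$. Since
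$|g|\le\ell$, we have $|g|^{3/2}G_0\le\ell^{-1}g^2+\ell^2G_0^2$. Thus, by
\eqref{e:g},
\[
\mathcal R\le C\int_{\Gamma^*}\big(|\nabla g|^2+R^{-2}g^2+|g|^{3/2}G_0\big)\dd\mu_0\le CQ .
\]

To bound $z$, cover $\Omega$ by balls $B_j$ of radius $\ell$, centered in $\oO$,
with bounded overlap. Let $B_j'$ be a fixed enlargement of $B_j$. Choose bump
functions $\eta_j\ge0$ with compact support in $\Omega\cap B_j$, such that
$\int\eta_j=1$ and $\eta_j+\ell|\nabla\eta_j|\le C\ell^{-d}$. Put
$z_j=\int z\eta_j$. We apply the Poincar\'e inequalities in $H^1$ and in $BV$ to
the second expression in \eqref{e:z}. As $|\chi_1-\chi_*|\le2$, they give
\[
\int_{\Omega\cap B_j}|z-z_j|^2\dd x\le
C\ell^2\int_{\Omega\cap B_j'}|\nabla\vartheta|^2\dd x
+C\ell\,|D(\chi_1-\chi_*)|(\Omega\cap B_j').
\]
The first expression in \eqref{e:z} gives
\[
\ell^dz_j^2\le C\ell^{-2}\int_{\Omega\cap B_j}|\nabla w|^2\dd x
+C\ell^{-1}\int_{B_j'}g^2\dd\mu_0 .
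\]
Summing over $j$ and using \eqref{e:g} and \eqref{e:unmatched}, we get
$\|z\|_2^2\le CQ$. So the right-hand side of \eqref{e:comp} is at most $CQ$.

\medskip
\paragraph{\bf Step 7: conclusion.}
Take a maximal $R$-separated subset of $\Gamma_0$. Each of its points $x$ such
that $E_0$ is $\kappa$-flat in $B(x,20R)$ satisfies
$\mu_0(B(x,R/2))\ge cR^{d-1}$. By Lemma~\ref{l:flat}, there are at most
$CR^{p-d}K$ other points. Hence $|N|\le CRK$. With
$\gamma:=\min\{\beta(p-1)-1,\beta/3\}>0$, it follows that
\[
\ell^2\int_N|\nabla\theta_0|^2\dd x+\ell R^{p-1}K\le
\ell^2\int_{\{|\nabla\theta_0|>\ell^{-\gamma}\}}|\nabla\theta_0|^2\dd x
+C\ell^{2+\gamma}K .
\]
So $Q$ is bounded by the right-hand side of \eqref{e:two}. \qed

\subsection{Proof of Theorems~\ref{t:chain} and~\ref{t:energy}}

\begin{lemma}\label{l:Lq}
Let $u=\theta+\chi\in H^1(0,T;H^{-1})$, with $\theta\in L^2(0,T;H^1_0)$ and
$|\chi|\le1$. If $d\le3$, then $u\in L^{10/3}_\loc((0,T);L^{10/3})$. If
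$u'+A\theta=0$, then $u\in L^q_\loc((0,T);L^q)$ for all $q<\infty$, in every
dimension.
\end{lemma}

\begin{proof}
Let $y'+Ay=\chi$ and $y(0)=0$. By maximal $L^q$ regularity for the Dirichlet heat
semigroup \cite{Lam}, $Ay\in L^q((0,T)\times\Omega)$ for all $q<\infty$. The
function $\tilde u=u-Ay\in L^2(0,T;L^2)$ solves
\[
\tilde u'+A\tilde u=u'+A\theta\in L^2(0,T;H^{-1}).
\]
Thus, for every $t_0>0$, it belongs to
$L^\infty(t_0,T;L^2)\cap L^2(t_0,T;H^1_0)$. For $d\le3$ this space embeds in
$L^{10/3}((t_0,T)\times\Omega)$. If the right-hand side vanishes, $\tilde u$ is
bounded on $(t_0,T)\times\Omega$.
\end{proof}

\paragraph{\bf Proof of Theorem~\ref{t:chain}.}
By Lemma~\ref{l:Lq}, in both cases $u\in L^q_\loc((0,T);L^q)$ for some
$q>\max\{d,3\}$. Also $\phi\circ u\in L^1(0,T)$, since
$0\le\phi(u)\le\frac12\|u-1\|_2^2$.

Fix $\Lambda>0$ and $0\le\omega\in C_c^\infty(0,T)$. For small $\tau\ne0$, apply
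\eqref{e:two} to $u(t)$ and $u(t+\tau)$ with $\ell=\Lambda|\tau|^{1/2}$. Multiply
by $\omega(t)/|\tau|$ and integrate in $t$. The first term on the right
contributes at most $C\Lambda^{-2}\sup\omega\int_0^T\|u'\|_{-1}^2$. The other
three tend to zero with $\tau$: the second by continuity of translations in
$L^2(0,T;H^1_0)$, the third by dominated convergence, and the fourth because of
the factor $\ell^\gamma$. Letting $\tau\to0^\pm$, we obtain
\[
\pm\int_0^T\Big(-\omega'\,\phi(u)-\omega\,\langle u',\theta\rangle\Big)\dd t
\le C\Lambda^{-2}\sup\omega\int_0^T\|u'\|_{-1}^2\dd t .
\]
Now let $\Lambda\to\infty$. It follows that $\phi\circ u$ agrees a.e.\ with a
function $\hat\phi$ which is absolutely continuous on $[0,T]$ and has derivative
$\langle u',\theta\rangle$.

It remains to show that they agree at every $t_0\in[0,T]$. Since
$\|\nabla\theta\|_2^2$ is integrable and $|t-t_0|^{-1}$ is not, there are
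$t_k\to t_0$ such that $u_k:=u(t_k)$ is admissible, $\phi(u_k)=\hat\phi(t_k)$, and
$|t_k-t_0|\,\|\nabla\theta_k\|_2^2\to0$. The energies are bounded. So
$u_k\weakto u(t_0)$ in $L^2$, and $\{\chi_k\}$ is precompact in $L^2$. Moreover
$\|u_k-u(t_0)\|_{-1}\le C|t_k-t_0|^{1/2}$. Therefore
\[
\|u_k-u(t_0)\|_2^2=\langle u_k-u(t_0),\theta_k\rangle
+\int_\Omega(u_k-u(t_0))(\chi_k-u(t_0))\dd x\to0,
\]
and $\phi(u(t_0))=\hat\phi(t_0)$. Thus $u$ is bounded and weakly continuous in
$L^2$, and $\phi\circ u$ is continuous. By \eqref{e:KK}, $u$ is strongly
continuous. \qed

\medskip
\paragraph{\bf Proof of Theorem~\ref{t:energy}.}
A weak solution has $\theta=-A^{-1}u'\in L^2(0,T;H^1_0)$ for every $T$. By
Lemma~\ref{l:Lq}, Theorem~\ref{t:chain} applies in every dimension. Finally,
$\langle u',\theta\rangle=-\|\nabla\theta\|_2^2$. \qed

\subsection{Proof of Theorem~\ref{t:sug}}
Write $S=\rsls$. To prove \eqref{e:sug}, we may assume that the curve is not
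constant and that the right-hand side is finite. That side is unchanged by
reparametrization. First parametrize the curve by arclength $s\in[0,l]$, so that
$S(u)\in L^1(0,l)$. Then pass to the time $t(s)=\int_0^s(1+S(u))^{-1}\dd s'$. This
change of variables is absolutely continuous, and so is its inverse. In the new
time, $\|u'\|_{-1}=1+S(u)$ and
\[
\int(1+S(u))^2\dd t=\int_0^l(1+S(u))\dd s<\infty .
\]
By Lemma~\ref{l:slope}, Theorem~\ref{t:chain} applies, and
$|(\phi\circ u)'|\le\|\nabla\theta\|_2\|u'\|_{-1}\le S(u)\|u'\|_{-1}$. This proves
\eqref{e:sug}.

Now let $(u,\varphi)$ be a generalized solution. By \eqref{e:gen} and
Lemma~\ref{l:slope}, for a.a.\ $t$ the state $u(t)$ is admissible and
$\varphi(t)=\phi(u(t))$. Moreover $\theta\in L^2_\loc([0,\infty);H^1_0)$. By
Theorem~\ref{t:chain}, $\phi\circ u$ is locally absolutely continuous. Since
$\varphi$ is monotone, $\varphi=\phi\circ u$ on $(0,\infty)$. Differentiating
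\eqref{e:gen}, we find that a.e.
\[
\tfrac12\|u'\|_{-1}^2+\tfrac12S(u)^2\le-\langle u',\theta\rangle
\le\tfrac12\|u'\|_{-1}^2+\tfrac12\|\nabla\theta\|_2^2
\le\tfrac12\|u'\|_{-1}^2+\tfrac12S(u)^2 .
\]
Equality holds throughout. Hence $u'=-A\theta$ and
$-(\phi\circ u)'=\|u'\|_{-1}^2=S(u)^2$. \qed

\section{Applications to approximation and long-time behavior}\label{s:5}

\subsection{Proof of Theorem~\ref{t:scheme}}
Let $\widetilde U_h$ be De~Giorgi's variational interpolant
\cite[Sec.~3.2]{AGS}. It has the same pointwise limit $u$ in $H^{-1}$. Its values
have finite slope, so they are admissible; let $\tilde\theta_h$ be their
temperature. By Lemma~\ref{l:slope}, De~Giorgi's discrete energy inequality gives
\[
\frac12\int_0^t\|\nabla\overline\theta_h\|_2^2\dd\tau
+\frac12\int_0^t\|\nabla\tilde\theta_h\|_2^2\dd\tau
+\phi(\overline U_h(t))\le\phi(u_0).
\]
By Lemma~\ref{l:closed}(ii), both $\overline\theta_h$ and $\tilde\theta_h$
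converge weakly to $\theta$ in $L^2(0,t;H^1_0)$. So each of the three terms has
lower limit at least as large as the corresponding term for $u$. By \eqref{e:id},
these three lower bounds add up to $\phi(u_0)$. Hence all three terms converge.
Weak convergence and convergence of the norms give $\overline\theta_h\to\theta$,
and \eqref{e:KK} gives $\overline U_h(t)\to u(t)$ in $L^2$. \qed

\subsection{Proof of Theorem~\ref{t:attr}}
We check the hypotheses recalled in Appendix~\ref{a:ball}. Solutions exist for all
data in $L^2$, and they are continuous by Theorem~\ref{t:energy}.
Definition~\ref{d:weak} is clearly stable under translation and concatenation.

\medskip
\paragraph{\bf Upper semicontinuity.}
Let $u_k$ be weak solutions with $u_k(0)\to u_0$ in $L^2$. By \eqref{e:id}, they
are bounded in $L^\infty(0,T;L^2)\cap H^1(0,T;H^{-1})$ for every $T$. So a
subsequence converges locally uniformly in $H^{-1}$. By
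Lemma~\ref{l:closed}(ii), the limit $u$ is a weak solution. Applying \eqref{e:id}
to both $u_k$ and $u$ gives
\[
\phi(u_k(t))+\int_0^t\|\nabla\theta_k\|_2^2\dd\tau\ \to\
\phi(u(t))+\int_0^t\|\nabla\theta\|_2^2\dd\tau .
\]
Both terms are lower semicontinuous, so $\phi(u_k(t))\to\phi(u(t))$. These
functions of $t$ are monotone and the limit is continuous. Hence the convergence
is locally uniform. By \eqref{e:KK}, $u_k(t_k)\to u(t)$ in $L^2$ whenever
$t_k\to t$. Thus $u_k\to u$ in $C([0,T];L^2)$ for every $T$.

\medskip
\paragraph{\bf Asymptotic compactness.}
Let $u_k(0)$ be bounded in $L^2$ and $t_k\to\infty$. By \eqref{e:id}, there are
$s_k\in[t_k-1,t_k]$ such that $u_k(s_k)$ is admissible and $\theta_k(s_k)$ is
bounded in $H^1_0$. By Lemma~\ref{l:closed}(i), $\{u_k(s_k)\}$ is precompact in
$L^2$. By the previous paragraph, so is $\{u_k(t_k)\}$.

\medskip
\paragraph{\bf Lyapunov function and rest points.}
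The functional $\phi$ is continuous on $L^2$ and does not increase along
solutions. If it is constant along a complete orbit, then $\theta=0$ by
\eqref{e:id}, and so the orbit is stationary. A rest point is an admissible state
with $\theta=0$. It satisfies $|u|=1$ a.e., so the rest points form a bounded set.
Theorem~\ref{t:ball} now gives the result. \qed

\appendix

\section{Flatness of minimizing interfaces}\label{a:flat}

Let $\chi\in\M(u)$ and $E=\{\chi=1\}$. In a collar of $\partial\Omega$, let
$\mathsf R$ be the reflection across $\partial\Omega$ along normals. We extend $E$
and $u$ evenly by means of $\mathsf R$. We choose the representative of $E$ whose
topological boundary is the support of its perimeter measure.

We say that $E$ is \emph{$\kappa$-flat} in a ball $B$ if $\partial E\cap B$ is
empty, or if $E$ agrees in $B$ with the subgraph, over some hyperplane, of a $C^1$
function whose gradient is at most $\kappa$. This property passes to smaller
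balls.

Suppose that such a ball contains a point $x\in\partial E$ and its mirror image.
The normal at $\mathsf Rx$ is
$\nu-2(\nu\cdot n)n+O(\dist(x,\partial\Omega))$, where $\nu$ is the normal at $x$.
The two normals differ by at most $2\kappa$. Hence
\begin{equation}\label{e:perp}
|\nu(x)\cdot n(x)|\le C\big(\kappa+\dist(x,\partial\Omega)\big).
\end{equation}

We use the following standard form of the compactness and regularity theorems for
almost minimal boundaries. See \cite{Bom,Tam}, \cite{Sim} for variable
coefficients, and \cite{Fed} for the singular set.

\begin{theorem}\label{t:reg}
Let $0<\alpha<1$, and let $\mathsf g_k$ be Riemannian metrics on $B(0,4)$ which
converge to the Euclidean metric in the Lipschitz norm. Assume that $\eps_k\to0$
and
\[
P_{\mathsf g_k}(E_k;B)\le P_{\mathsf g_k}(E';B)+\eps_k\rho^{d-1+\alpha}
\]
whenever $E'\triangle E_k\Subset B=B(y,\rho)\Subset B(0,4)$. Then a subsequence of
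$E_k$ converges in $L^1_\loc$ to a perimeter minimizer. Its singular set $\Sigma$
is relatively closed, is empty if $d\le7$, and has Hausdorff dimension at most
$d-8$ otherwise. For every $\kappa>0$, each point of $B(0,4)\setminus\Sigma$ is
the center of a ball in which $E_k$ is $\kappa$-flat for all large $k$ in the
subsequence.
\end{theorem}

\begin{lemma}\label{l:flat}
Let $q>\max\{d,3\}$, $3<p<\min\{q,4\}$ and $\kappa>0$. There are $C,\rho_0>0$ with
the following property. If $u\in L^q$, $\chi\in\M(u)$ and $\rho\le\rho_0$, then
the set
\[
\Sigma_\rho:=\{x\in\oO:\ E\text{ is not $\kappa$-flat in }B(x,\rho)\}
\]
is covered by at most $C\rho^{p-d}(1+\|u\|_q^q)$ balls of radius $\rho$.
\end{lemma}

\begin{proof}
Let $\mathsf g$ be the Euclidean metric in $\Omega$ and its pullback by
$\mathsf R$ outside. It is Lipschitz, because $D\mathsf R$ is orthogonal on
$\partial\Omega$. Let $E'\triangle E$ be compactly contained in a small ball $B$.
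We apply \eqref{e:min} to the part of $E'$ inside $\Omega$ and to the reflection
of its part outside. The extended set $E$ has no perimeter on $\partial\Omega$, so
\[
P_{\mathsf g}(E;B)\le P_{\mathsf g}(E';B)+C\int_B|u|\dd x .
\]
Given a small $\eps>0$, call $B(x,s)$ \emph{tame} if $x\in\oO$, $s\le\eps$ and
$s^{q-d}\int_{B(x,4s)}|u|^q\le\eps$. By H\"older's inequality, a tame ball
rescaled to unit size satisfies the almost minimality condition of
Theorem~\ref{t:reg}, with $\alpha=1-d/q$ and with constant $C\eps^{1/q}$.

\emph{Claim.} If $\eps$ is small enough, then for every tame ball $B(x,s)$ there
is a finite, possibly empty, family of balls $B(x_i,s_i)$ such that
\[
x_i\in\oO\cap B(x,s),\qquad \eps s\le s_i\le s/4,\qquad
\sum_is_i^{d-p}\le s^{d-p},
\]
and which covers $\Sigma_{\eps s}\cap B(x,s)$.

Suppose that this fails along a sequence $\eps\to0$. Rescale to $s=1$ and apply
Theorem~\ref{t:reg}. If $d\le7$, the set $\Sigma$ is empty. If $d\ge8$, it is
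$\mathcal H^{d-p}$-null. So $\Sigma\cap\overline B(0,1)$ is covered by a finite,
possibly empty, family of open balls, with radii $s_i/2\le1/8$ such that
$\sum s_i^{d-p}\le1$. The rest of $\overline B(0,1)$ is compact. Around its
points, the sets $E_k$ with $k$ large are $\kappa$-flat in balls of a fixed
radius. Now discard the balls which miss the rescaled set $\oO\cap B(x,s)$, and
double and recenter the others. This gives a family as in the claim, a
contradiction.

Fix such an $\eps$, and let $\rho_0=\eps$. The balls given by the claim are again
tame. Start from a tame ball of radius $s\ge\rho$, and keep subdividing every ball
whose radius is at least $\rho/\eps$. The final radii lie in $[\rho,\rho/\eps)$,
and the sum of their powers $d-p$ is at most $s^{d-p}$. Therefore
\begin{equation}\label{e:tame}
\Sigma_\rho\cap B(x,s)\text{ is covered by at most }C(s/\rho)^{d-p}
\text{ balls of radius }\rho .
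\end{equation}

For each scale $s_k=2^k\rho\le\eps$, cover $\oO$ by balls of radius $s_k$ with
$s_k$-separated centers in $\oO$. At most $Cs_k^{q-d}\|u\|_q^q$ of them are not
tame. Every point of $\oO$ lies in one of the following: a ball of radius $\rho$
which is not tame; a tame ball of the largest scale; or a tame ball of radius
$s_k$ which meets a ball of radius $s_{k+1}$ that is not tame. By \eqref{e:tame},
the number of balls needed to cover $\Sigma_\rho$ is at most
\[
C\rho^{q-d}\|u\|_q^q+C\rho^{p-d}+C\|u\|_q^q\sum_ks_k^{q-d}(s_k/\rho)^{d-p}.
\]
Since $q>p$, this is at most $C\rho^{p-d}(1+\|u\|_q^q)$.
\end{proof}

\section{Generalized semiflows}\label{a:ball}

A \emph{generalized semiflow} on a metric space $\mathcal X$ is a family of maps
$[0,\infty)\to\mathcal X$, called solutions, with the following properties. Each
point is the initial value of a solution. Translates and concatenations of
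solutions are solutions. If $u_k$ are solutions and $u_k(0)\to u_0$, then a
subsequence converges pointwise to a solution starting at $u_0$.

The semiflow is \emph{asymptotically compact} if $\{u_k(t_k)\}$ is precompact
whenever $\{u_k(0)\}$ is bounded and $t_k\to\infty$. A \emph{Lyapunov function} is
a continuous function which does not increase along solutions, and which is
constant along a complete orbit only if the orbit is stationary. A \emph{global
attractor} is a compact invariant set which attracts all bounded sets. It is
\emph{Lyapunov stable} if solutions starting sufficiently near it stay in any
prescribed neighborhood of it.

\begin{theorem}[{\cite[Thms.~3.3, 5.1, 6.1]{Ball}}]\label{t:ball}
Assume that all solutions of a generalized semiflow are continuous, that it is
asymptotically compact and has a Lyapunov function, and that its rest points form
a bounded set. Then it has a global attractor, and the $\omega$-limit set of each
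solution consists of rest points. If the subsequence in the definition above can
be chosen to converge uniformly on compact subsets of $[0,\infty)$, then the
attractor is Lyapunov stable.
\end{theorem}

\begin{thebibliography}{RSS11}
\bibitem[Luc90]{Luc} S.~Luckhaus. Solutions for the two-phase Stefan problem with
the Gibbs--Thomson law for the melting temperature. \emph{European J. Appl.
Math.}, 1:101--111, 1990.
\end{thebibliography}

\end{document}
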